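\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\title{Locally Helly graphs: recognizing clique-Helly graphs in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{myclaim}{Claim}

\newenvironment{proofclaim}{\noindent{\em Proof.}}{\hfill$\diamond$\medskip\par}

\begin{document}

\maketitle

\begin{abstract}
A graph is clique-Helly if every family of pairwise intersecting maximal cliques has a common vertex. These graphs are the local counterpart of the Helly graphs, that is, of the absolute retracts of reflexive graphs. Since 2007, the best bound known for recognizing them, on inputs with $n$ vertices and $m$ edges, has been ${\cal O}(m^2)$. We break this quadratic barrier with randomized algorithms that use no fast matrix multiplication. First, we recognize clique-Helly graphs in ${\cal O}(\min\{nm,m^{5/3}\})$ time. For dense graphs, this lowers the running time from quartic to cubic. Then, we recognize hereditary clique-Helly graphs in ${\cal O}(m^{3/2})$ time, and in linear time if the arboricity is bounded. As a consequence, Helly graphs can also be recognized in truly subquadratic time. Finally, a reduction from triangle detection shows that the bounds ${\cal O}(nm)$ and ${\cal O}(m^{3/2})$ are essentially optimal on dense inputs, for combinatorial algorithms, under the Boolean matrix multiplication conjecture.
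\end{abstract}

\section{Introduction}\label{sec:intro}

A family of sets has the Helly property if each of its pairwise intersecting subfamilies has a common element. A graph is \emph{clique-Helly} if its maximal cliques have this property. The class goes back to the early work on clique graphs~\cite{Ham68,RoS71} and on the iterated clique operator~\cite{Esc73}; see~\cite{DPS09} for a survey. Since there may be exponentially many maximal cliques, it is not obvious that the class can be recognized in polynomial time. This was proved by Dragan~\cite{Dra89} and by Szwarcfiter~\cite{Szw97}, through a condition on the surroundings of each triangle. In 2007, Lin and Szwarcfiter~\cite{LiS07} showed how to test this condition in ${\cal O}(m^2)$ time on $m$-edge graphs. They obtained the same bound for the \emph{hereditary clique-Helly} graphs~\cite{Pri93,WaZ90}, in which every induced subgraph is clique-Helly. To our knowledge, neither bound has been improved for general inputs. There is a natural obstacle: both conditions involve a triangle and a fourth vertex, and a graph may contain $\Omega(m^2)$ cliques of size four.

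The same question arises in Metric Graph Theory. A graph is \emph{Helly} if its balls have the Helly property. By a theorem of Bandelt and Prisner~\cite{BaP91}, this happens exactly when the graph is clique-Helly and dismantlable. Moreover, a graph is clique-Helly if and only if the universal cover of its clique complex has a Helly $1$-skeleton~\cite{CCHO20}, which is a basic tool in the theory of Helly groups~\cite{CCGHO}. The diameter and all the eccentricities of an $n$-vertex Helly graph can be computed in ${\cal O}(m\sqrt n)$ time~\cite{DDG21,DuD21}, and Ducoffe~\cite{Duc21} extended the subquadratic computation of the diameter to the absolute retracts of $k$-chromatic graphs. All these algorithms rely on the promise that the input belongs to the class. For Helly graphs, checking the promise has so far cost ${\cal O}(m^2)$ time~\cite{LiS07}, much more than using it.

Our starting point is the method of~\cite[Lemma 3]{Duc21}, which builds on~\cite{DuD21}. There, vertices are gathered into groups by repeatedly picking a vertex that maximizes some count. The Helly property ensures that this greedy choice loses nothing, and the sets attached to the different groups are pairwise disjoint, so that they can all be scanned in linear time. We apply this method inside the neighbourhood of a vertex, in order to split common neighbourhoods into their connected components. Two new difficulties appear. The disjoint sets that we would like to scan are too expensive to compute, so we scan supersets that are pruned along the way. Furthermore, we have no promise on the input, so the outcome of the greedy procedure has to be verified.

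\paragraph{Our results.} We give the first truly subquadratic recognition algorithms for these classes.
\begin{itemize}
\item In Sec.~\ref{sec:ch}, we recognize clique-Helly graphs in ${\cal O}(\min\{nm,m^{5/3}\})$ time (Theorem~\ref{thm:main}). The greedy procedure produces a large number of claimed inclusions between neighbourhoods, too many to be checked one at a time. We verify all of them with two polynomial identities per edge. Each identity says that some quantity, computed from either end of the edge, takes the same value.
\item In Sec.~\ref{sec:hered}, we recognize hereditary clique-Helly graphs in ${\cal O}(am)$ time, where $a={\cal O}(\sqrt m)$ is the arboricity (Theorem~\ref{thm:hered}). A single identity is enough in this case.
\item In Sec.~\ref{sec:helly}, we deduce that Helly graphs can be recognized in ${\cal O}(\min\{nm,m^{5/3}\})$ time. Hence, their eccentricities can be computed in truly subquadratic time with no promise on the input.
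\item In Sec.~\ref{sec:lb}, we reduce triangle detection to the first two problems. Under the Boolean matrix multiplication conjecture, their complexity for combinatorial algorithms is therefore $n^{3\pm o(1)}$, and that of the hereditary problem is also $m^{3/2\pm o(1)}$.
\end{itemize}
For \emph{sparse} inputs to the non-hereditary problem, we do not close the gap between the exponents $3/2$ and $5/3$. Our algorithms are Monte Carlo, and we do not know how to derandomize them. Besides~\cite{Duc21}, we use two classical ideas: the separate treatment of high and low degrees~\cite{AYZ97}, and the verification of many equalities through one random evaluation~\cite{Fre77,RaS00}. The characterization in Sec.~\ref{sec:framework} is a local analogue of the descriptions of Helly graphs by dominated vertices~\cite{BaP89}.

\paragraph{Notations.} Graphs are finite and simple. Since connected components can be treated separately, the input $G=(V,E)$ is connected, with $n\geq 2$ vertices and $m$ edges. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. For an edge $uv$, let $N[uv]=N[u]\cap N[v]$ and $\tau(uv)=|N[uv]|$. For $v\notin N[u]$, let $C(u,v)=N(u)\cap N(v)$; this set also equals $N[u]\cap N[v]$. If $\alpha$ assigns weights to the vertices, then $\alpha(S)=\sum_{v\in S}\alpha(v)$. We write $[P]$ for the number that equals $1$ if $P$ is true and $0$ otherwise.

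We work on a word RAM with $\Theta(\log n)$-bit words. A class is \emph{recognized in time $t$} if, for every fixed $c$, some algorithm with worst-case running time $t$ accepts all members of the class and rejects each other graph with probability at least $1-n^{-c}$. A \emph{random weighting} gives the vertices independent uniform weights in $\{1,\ldots,q\}$, where $q$ is the least power of two such that $q\geq 4n^c$. A nonzero integer polynomial of degree at most four vanishes on such weights with probability at most $4/q\leq n^{-c}$~\cite{Sch80}. All the numbers that we compute fit in ${\cal O}(1)$ words. Finally, all triangles of a graph of arboricity $a$, each with its three edges, can be listed in ${\cal O}(am)$ time, and $a={\cal O}(\sqrt m)$~\cite{ChN85}. Within this time we obtain $N[e]$, $\tau(e)$ and $\alpha(N[e])$ for all edges $e$.

\section{Clique-Helly graphs}\label{sec:ch}

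In Sec.~\ref{sec:framework}, we restate the clique-Helly property in terms of the components of common neighbourhoods. We compute these components in Sec.~\ref{sec:cells}, by a procedure that is only guaranteed to be correct on clique-Helly graphs. Its output is verified in Sec.~\ref{sec:verif}, and the complete algorithm is given in Sec.~\ref{sec:main}. Throughout this section, adjacency queries and accesses to the data stored at an edge take constant time. For that, we use a static dictionary, built in ${\cal O}(m\log m)$ time~\cite{HMP01}.

\subsection{General framework}\label{sec:framework}

For a triangle $T=\{a,b,c\}$, let $T^*=N[ab]\cup N[bc]\cup N[ca]$. This is the set of vertices with at least two neighbours in $T$. Our only external tool in this part is the following criterion.

\begin{theorem}[\cite{Dra89,Szw97}]\label{thm:ds}
A graph is clique-Helly if and only if, for every triangle $T$, there is a vertex $z$ such that $T^*\subseteq N[z]$.
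\end{theorem}

For $p,w\in N(u)$, we write $p\preceq_u w$ if $N[up]\subseteq N[w]$, or equivalently if $N[up]\subseteq N[uw]$. This is a preorder on $N(u)$, and $p\preceq_u w$ implies $p\in N[w]$.

Let $v\notin N[u]$. The vertex sets of the connected components of $G[C(u,v)]$ are called the \emph{cells} of $C(u,v)$. A \emph{$u$-gate} of a cell $Z$ is a vertex $w\in Z$ such that $p\preceq_u w$ for all $p\in Z$. A \emph{wedge} is an ordered triple $(u,p,v)$ with $v\notin N[u]$ and $p\in C(u,v)$. It is \emph{good} if the cell of $C(u,v)$ that contains $p$ has a $u$-gate. We first observe that being a gate is a local property.

\begin{lemma}\label{lem:local}
Let $w\in C(u,v)$ and $Z=N[w]\cap C(u,v)$. If $p\preceq_u w$ for all $p\in Z$, then $Z$ is a cell and $w$ is a $u$-gate of it.
\end{lemma}

\begin{proof}
The set $Z$ is connected. If $p'\in C(u,v)$ is adjacent to some $p\in Z$, then $p'\in N[up]\subseteq N[w]$, and so $p'\in Z$.
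\end{proof}

As in~\cite{Duc21}, the Helly property turns a vertex that maximizes a count into a vertex that is maximum for inclusion.

\begin{lemma}\label{lem:gate}
Let $G$ be clique-Helly and let $Z$ be a cell of $C(u,v)$. Every $w\in Z$ that maximizes $\tau(uw)$ over $Z$ is a $u$-gate of $Z$. In particular, all wedges are good.
\end{lemma}

\begin{proof}
Let $p\in C(u,v)$ be adjacent to $w$. By Theorem~\ref{thm:ds}, applied to the triangle $\{u,p,w\}$, there is a vertex $z$ such that $N[up]\cup N[uw]\cup N[pw]\subseteq N[z]$. This union contains $u$, $v$ and $w$. Hence $z\in C(u,v)\cap N[w]\subseteq Z$. We have $N[uw]\subseteq N[uz]$, with equality by the choice of $w$. Therefore $N[up]\subseteq N[uz]=N[uw]$, that is, $p\preceq_u w$. We conclude by Lemma~\ref{lem:local}.
\end{proof}

The converse also holds. We prove it in a stronger form, which will spare us the wedges whose middle vertex has high degree while both ends have low degree.

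\begin{lemma}\label{lem:converse}
Let $(H,L)$ be a partition of $V$, where either part may be empty. Suppose that a wedge $(u,p,v)$ is good whenever $u\in H$, or $v\in H$, or $u,p,v\in L$. Then $G$ is clique-Helly.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{thm:ds}, there is a triangle $T$ such that $T^*$ lies in no closed neighbourhood. Let $Y\subseteq T^*\setminus T$ be inclusion-wise minimal such that $T\cup Y$ lies in no closed neighbourhood. Any two vertices of $T^*\setminus T$ have a common neighbour in $T$, and so $|Y|\geq 3$. For $y\in Y$, let
\[ A_y=\{u\in V\mid T\cup (Y\setminus\{y\})\subseteq N[u]\}. \]
This set is nonempty by minimality of $Y$, and $y\notin N[u]$ for all $u\in A_y$.

\begin{myclaim}\label{claim:move}
Let $u\in A_y$, and let $v\notin N[u]$ have at least two neighbours in $T$. Then $N(v)\cap T$ lies in a single cell $Z(u,v)$ of $C(u,v)$, and every $u$-gate of this cell belongs to $A_y\cap N(v)$.
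\end{myclaim}
\begin{proofclaim}
Let $S=N(v)\cap T$. It is a clique contained in $N[u]\cap N[v]=C(u,v)$, so it lies in one cell. Let $w$ be a $u$-gate of this cell, and let $x\in T\cup(Y\setminus\{y\})$. Since $|S|\geq2$ and $x$ has at least two neighbours in $T$, we have $x\in N[s]$ for some $s\in S$. Then $x\in N[us]\subseteq N[w]$. Thus $w\in A_y$, and $w\in C(u,v)\subseteq N(v)$.
\end{proofclaim}

We first apply Claim~\ref{claim:move} with $v=y$. Since $A_y\cap N(y)=\emptyset$, no wedge $(u,p,y)$ with $p\in Z(u,y)$ is good. By our hypothesis, it follows that
\begin{equation}\label{eq:light}
y\in L,\qquad u\in L,\qquad Z(u,y)\subseteq H\qquad\text{for all } y\in Y \text{ and } u\in A_y.
\end{equation}
Now let $y,y',y''\in Y$ be distinct, and fix $u'\in A_{y'}$.

\begin{myclaim}\label{claim:adj}
There is some $u\in A_y$ such that $u'\in N[u]$.
\end{myclaim}
\begin{proofclaim}
Take any $u\in A_y$, and suppose $u'\notin N[u]$. Then $u'\notin T$, so $u'$ is adjacent to all of $T$, and $T\subseteq Z(u,u')$. The vertex $y''$ belongs to $C(u,u')$ and has a neighbour in $T$. Hence $y''\in Z(u,u')$. By~\eqref{eq:light} we have $u,y'',u'\in L$, so the wedge $(u,y'',u')$ is good. By Claim~\ref{claim:move}, a $u$-gate of $Z(u,u')$ belongs to $A_y\cap N(u')$, and we may take it in place of $u$.
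\end{proofclaim}

Let $u$ be given by Claim~\ref{claim:adj}. Since $y\in N[u']$, we have $u'\in C(u,y)$. Since $T\subseteq N[u']$, we even have $u'\in Z(u,y)$. By~\eqref{eq:light}, this gives $u'\in H$. But~\eqref{eq:light}, applied to $y'$, gives $u'\in L$, a contradiction.
\end{proof}

\subsection{Computation of the cells}\label{sec:cells}

The subgraph $G[C(u,v)]$ may have quadratically many edges, and we cannot afford to read them. Following~\cite{Duc21}, we look for disjoint sets to scan instead. If $w,w'\in N(v)$ are distinct and nonadjacent, then the sets $\{p\mid p\preceq_v w\}$ and $\{p\mid p\preceq_v w'\}$ are disjoint: a common element $p$ would give $w'\in N[vp]\subseteq N[w]$. So, for $v$-gates of distinct cells, these sets have total size at most $\deg(v)$. We do not know the relation $\preceq_v$, but we can maintain supersets of these sets and prune them whenever they collide.

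For a fixed vertex $v$, we sort the neighbours $w$ of $v$ by non-increasing value of $\tau(vw)$. For each of them we keep a list $D_v(w)$, initially equal to $N(v)\cap N(w)$. These lists persist from one call of Algorithm~\ref{alg:cells} to the next.

\begin{algorithm}
\caption{Query at $v$.}
\label{alg:cells}
\footnotesize
\begin{algorithmic}[1]
\REQUIRE{A vertex $u\notin N[v]$.}
\STATE{Compute $C(u,v)$, and declare every vertex of $N(v)$ unowned.}
\FORALL{$w\in C(u,v)$, in sorted order}
\IF{$w$ is unowned}
\STATE{Declare $w$ a \emph{head}, and make $w$ its own owner.}
\FORALL{$p\in D_v(w)$}
\IF{$p$ is unowned}
\STATE{Make $w$ the owner of $p$. {\it //also if $p\notin C(u,v)$}}
\ELSE
\STATE{Delete $p$ from $D_v(w)$.}
\ENDIF
\ENDFOR
\ENDIF
\ENDFOR
\RETURN{the partition of $C(u,v)$ according to owners.}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cells}
On any graph, a sequence of $k$ queries at $v$ takes ${\cal O}\big(k\deg(v)+\sum_{w\in N(v)}\tau(vw)\big)$ time, and each query returns a partition of $C(u,v)$. If $G$ is clique-Helly, this is the partition into cells.
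\end{lemma}

\begin{proof}
Every vertex of $C(u,v)$ has an owner once it has been considered at Line 2. So, the output is a partition.

\smallskip
{\bf Complexity.} Apart from the scans of the lists, a query takes ${\cal O}(\deg(v))$ time. Each scanned entry either gives an owner to a vertex of $N(v)$ or is deleted. The former happens at most $\deg(v)$ times per query. The latter happens at most once per entry over the whole sequence.

\smallskip
{\bf Correctness.} Let $G$ be clique-Helly. We prove by induction that the following hold after each head has been processed:
\begin{enumerate}
\item[(i)] for all distinct $p,w\in N(v)$ such that $p\preceq_v w$, we have $p\in D_v(w)$;
\item[(ii)] the heads of the current query lie in distinct cells, and each one owns its whole cell.
\end{enumerate}
Property (i) holds for the initial lists, and (ii) is vacuous at the start of a query. Note that a vertex always lies in the closed neighbourhood of its owner.

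Let $w$ be the next head and let $Z$ be its cell. Since $w$ was unowned, (ii) shows that $Z$ contains no earlier head. An owned vertex of $C(u,v)$ lies in the same cell as its owner. Hence, no vertex of $Z$ was owned before $w$ was considered, and so $w$ is the first vertex of $Z$ in the sorted order. By Lemma~\ref{lem:gate}, with the roles of $u$ and $v$ exchanged, $w$ is a $v$-gate of $Z$. By (i), $Z\setminus\{w\}\subseteq D_v(w)$. Thus $w$ becomes the owner of all of $Z$, and (ii) is preserved.

Suppose that $p$ is deleted from $D_v(w)$. Then $p$ is owned by an earlier head $w'$, so that $w'\in N[vp]$. As $w$ and $w'$ lie in distinct cells, $w'\notin N[w]$. Therefore $p\not\preceq_v w$, and (i) is preserved.

At the end of the query, every vertex of $C(u,v)$ lies in the cell of its owner. By (ii), the classes are exactly the cells.
\end{proof}

\subsection{Verification of the gates}\label{sec:verif}

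Fix $H\subseteq V$. For every $h\in H$ and every $v\notin N[h]$, we query $v$ with the vertex $h$. In each class of the resulting partition of $C(h,v)$, we select a \emph{representative} $w$ that maximizes $\tau(hw)$. Let $R(h,v)$ be the set of representatives. For $p\in C(h,v)$, let $g(h,p,v)$ be the representative of the class of $p$. All these choices are deterministic. We consider two conditions on a wedge $(h,p,v)$:
\[ \text{(A)}\quad p\preceq_h g(h,p,v); \qquad\qquad \text{(B)}\quad |R(h,v)\cap N[p]|=1. \]

\begin{lemma}\label{lem:AB}
Let $h\in H$ and $v\notin N[h]$. Conditions (A) and (B) hold for all $p\in C(h,v)$ if and only if the classes are the cells of $C(h,v)$ and each representative is an $h$-gate of its cell. This is the case if $G$ is clique-Helly.
\end{lemma}

\begin{proof}
Assume (A) and (B). By (A), each class lies in the closed neighbourhood of its representative, so it is connected. Let $p,p'\in C(h,v)$ be adjacent, with representatives $w,w'$. Then $p'\in N[hp]\subseteq N[w]$ and $p'\in N[w']$. By (B), $w=w'$. Hence the classes are the cells, and by (A) the representatives are $h$-gates. Conversely, an $h$-gate satisfies (A), and its closed neighbourhood meets $C(h,v)$ exactly in its cell, which gives (B). The last assertion follows from Lemmas~\ref{lem:gate} and~\ref{lem:cells}.
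\end{proof}

A direct test of (A) and (B) takes ${\cal O}(\deg(p))$ time, which is too slow if $p$ has high degree. When $p\in H$, we compare instead what has been computed at the two ends of the edge $hp$. Regard the weights $\alpha(v),\beta(v)$, $v\in V$, as $2n$ indeterminates. For adjacent $h,p\in H$, define
\begin{align}
\Phi_{\alpha,\beta}(h,p)&=\sum_{v\in N(p)\setminus N[h]}\alpha(v)\Big(\beta\big(N[h]\cap N[g(h,p,v)]\big)-\beta\big(N[hp]\big)\Big),\label{eq:phi}\\
\Psi_{\alpha}(h,p)&=\sum_{v\notin N[h]}\alpha(v)\Big(|R(h,v)\cap N[p]|-\big[v\in N[p]\big]\Big).\label{eq:psi}
\end{align}
The next lemma is the key to our verification.

\begin{lemma}\label{lem:identities}
Let $h,p\in H$ be adjacent, and consider the polynomial identities
\begin{equation}\label{eq:id}
\Phi_{\alpha,\beta}(h,p)=\Phi_{\beta,\alpha}(p,h)\qquad\text{and}\qquad \Psi_\alpha(h,p)=\Psi_\alpha(p,h).
\end{equation}
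If they both hold, then every wedge $(h,p,v)$ satisfies (A) and (B). If $G$ is clique-Helly, then they both hold.
\end{lemma}

\begin{proof}
We read off the coefficient of the monomial $\alpha(v)\beta(x)$. In $\Phi_{\alpha,\beta}(h,p)$, it equals
\[ \big[x\in N[g(h,p,v)]\big]-\big[x\in N[p]\big]\quad\text{if } v\in N(p)\setminus N[h] \text{ and } x\in N[h],\]
and it is zero otherwise. In $\Phi_{\beta,\alpha}(p,h)$, it equals
\[ \big[v\in N[g(p,h,x)]\big]-\big[v\in N[h]\big]\quad\text{if } x\in N(h)\setminus N[p] \text{ and } v\in N[p],\]
and it is zero otherwise.

Suppose that (A) fails for $(h,p,v)$, and take $x\in N[hp]\setminus N[g(h,p,v)]$. The coefficient of $\alpha(v)\beta(x)$ is $-1$ in the first polynomial. It is zero in the second one, because $x\in N[p]$. Suppose that (B) fails for $(h,p,v)$. The coefficient of $\alpha(v)$ is nonzero in $\Psi_\alpha(h,p)$. It is zero in $\Psi_\alpha(p,h)$, because $v\in N[p]$. This proves the first assertion.

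For the rest of the proof, let $G$ be clique-Helly. By Lemma~\ref{lem:AB}, the classes are cells and the representatives are gates, both at $h$ and at $p$.

\begin{myclaim}\label{claim:phi}
Let $v\in N(p)\setminus N[h]$ and $x\in N(h)\setminus N[p]$. Then $x\in N[g(h,p,v)]$ if and only if $N[v]\cap N[p]\cap N[h]\cap N[x]\neq\emptyset$.
\end{myclaim}
\begin{proofclaim}
Let $w=g(h,p,v)$. We have $w\in N[v]\cap N[p]\cap N[h]$, which gives one direction. Conversely, let $z$ lie in the four closed neighbourhoods. Then $z\in C(h,v)\cap N[p]$, so $z$ is in the cell of $p$. Hence $x\in N[hz]\subseteq N[w]$.
\end{proofclaim}

By (A), the coefficient of $\alpha(v)\beta(x)$ in $\Phi_{\alpha,\beta}(h,p)$ vanishes whenever $x\in N[hp]$. So, this polynomial is the sum of the monomials $\alpha(v)\beta(x)$ such that $v\in N(p)\setminus N[h]$, $x\in N(h)\setminus N[p]$, and the four closed neighbourhoods of Claim~\ref{claim:phi} intersect. This description is invariant under exchanging $(h,v,\alpha)$ with $(p,x,\beta)$. The first identity follows.

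\begin{myclaim}\label{claim:psi}
If $v\notin N[h]\cup N[p]$, then $|R(h,v)\cap N[p]|$ is the number of connected components of the subgraph induced by $N(h)\cap N(p)\cap N(v)$.
\end{myclaim}
\begin{proofclaim}
Note that $p\notin C(h,v)$. The set $N(h)\cap N(p)\cap N(v)$ is the union of the sets $Z\cap N(p)$ over the cells $Z$ of $C(h,v)$, and no edge joins two of these sets. Let $w$ be the representative of $Z$. If some $z\in Z$ is adjacent to $p$, then $p\in N[hz]\subseteq N[w]$. Thus $Z\cap N(p)$ is nonempty if and only if it contains $w$. In that case it is connected, since $Z\subseteq N[w]$.
\end{proofclaim}

By (B), the coefficient of $\alpha(v)$ in $\Psi_\alpha(h,p)$ vanishes for all $v\in N[h]\cup N[p]$. For the other vertices $v$, it is given by Claim~\ref{claim:psi}, and it is symmetric in $h$ and $p$. The second identity follows.
\end{proof}

\subsection{Main result}\label{sec:main}

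It remains to put these pieces together, and to deal with the vertices of low degree by direct tests.

\begin{theorem}\label{thm:main}
Clique-Helly graphs can be recognized in ${\cal O}(\min\{nm,m^{5/3}\})$ time.
\end{theorem}

\begin{proof}
Let $\Delta\geq 0$ be a threshold, to be chosen at the end. Let $H$ be the set of vertices of degree more than $\Delta$, and let $L=V\setminus H$.

\smallskip
{\bf The algorithm.} We accept if and only if all the tests below succeed.
\begin{enumerate}
\item Draw two independent random weightings $\alpha,\beta$. Compute $N[e]$, $\tau(e)$, $\alpha(N[e])$ and $\beta(N[e])$ for every edge $e$. Initialize the lists of Sec.~\ref{sec:cells} at every vertex. For every $v\in L$, tabulate the relation $\preceq_v$.
\item For every $h\in H$ and $v\notin N[h]$, compute the classes of $C(h,v)$ and their representatives, as in Sec.~\ref{sec:verif}. Then:
\begin{enumerate}
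\item for every $p\in C(h,v)\cap L$, test (A) and (B) by scanning $N[p]$;
\item if $v\in L$, pick in each class a vertex $w$ that maximizes $\tau(vw)$, and test that $p\preceq_v w$ for all $p$ in this class.
\end{enumerate}
\item For every ordered pair of adjacent vertices $h,p\in H$, test both equalities~\eqref{eq:id} on the weights drawn at Step 1.
\item For every wedge $(u,p,v)$ with $u,p,v\in L$, pick $w\in N[p]\cap C(u,v)$ that maximizes $\tau(uw)$, and test that $s\preceq_u w$ for all $s\in N[w]\cap C(u,v)$.
\end{enumerate}

{\bf Correctness.} Suppose that $G$ is clique-Helly. Step 2(a) succeeds by Lemma~\ref{lem:AB}, Step 2(b) by Lemmas~\ref{lem:gate} and~\ref{lem:cells}, and Step 3 by Lemma~\ref{lem:identities}. Consider Step 4, and let $Z$ be the cell of $p$. The maximum of $\tau(u\,\cdot)$ over $Z$ is attained by a $u$-gate, and this gate lies in $N[p]\cap C(u,v)\subseteq Z$. So, the selected vertex $w$ also attains this maximum. It is a $u$-gate by Lemma~\ref{lem:gate}, and the test succeeds. Hence $G$ is always accepted.

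Conversely, suppose that the tests of Steps 2 and 4, which are deterministic, all succeed, and that all the equalities~\eqref{eq:id} hold as polynomial identities. Then (A) and (B) hold for every wedge $(h,p,v)$ with $h\in H$: by Step 2(a) if $p\in L$, and by Lemma~\ref{lem:identities} if $p\in H$. By Lemma~\ref{lem:AB}, all these wedges are good and all the computed classes are cells. Step 2(b) then shows that the wedges $(v,p,h)$ with $v\in L$ and $h\in H$ are good. By Step 4 and Lemma~\ref{lem:local}, so are the wedges with three vertices in $L$. By Lemma~\ref{lem:converse}, $G$ is clique-Helly.

Therefore, if $G$ is not clique-Helly, either a deterministic test fails, or the two sides of some equality~\eqref{eq:id} differ by a nonzero polynomial of degree at most two. This polynomial does not depend on the weights that were drawn. So, $G$ is rejected with probability at least $1-n^{-c}$.

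\smallskip
{\bf Complexity.} Step 1 takes ${\cal O}(m^{3/2})$ time, plus ${\cal O}(\sum_{v\in L}\deg(v)^3)={\cal O}(m\Delta^2)$ time for the tables.

Each vertex is queried at most $|H|$ times. By Lemma~\ref{lem:cells}, all the queries take ${\cal O}(|H|m+m^{3/2})$ time. For a pair $h,v$, selecting and marking the representatives takes ${\cal O}(\deg(v))$ time, and so does Step 2(b), thanks to the table of $v$. This adds ${\cal O}(|H|m)$ in total.

There are at most $\sum_{p\in L}\deg(p)^2\leq 2m\Delta$ wedges whose middle vertex is in $L$. Each of them costs ${\cal O}(\Delta)$ at Step 2(a). The same holds at Step 4, where we scan $N(u)$ twice and use the table of $u$. These two steps take ${\cal O}(m\Delta^2)$ time.

The values needed at Step 3 are accumulated during Step 2. A wedge $(h,p,v)$ with $h,p\in H$ contributes one term to each of $\Phi_{\alpha,\beta}(h,p)$ and $\Phi_{\beta,\alpha}(h,p)$. This term is obtained in constant time, because $h$ and $g(h,p,v)$ are adjacent. For $h\in H$ and $w\in N(h)$, we also accumulate
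\[ W(h,w)=\alpha\big(\{v\notin N[h]\mid w\in R(h,v)\}\big). \]
All this takes ${\cal O}(\deg(v))$ time per pair $h,v$. Exchanging the order of summation in~\eqref{eq:psi} gives
\[ \Psi_\alpha(h,p)=\sum_{w\in N[hp]\setminus\{h\}}W(h,w)-\alpha(N[p])+\alpha(N[hp]). \]
Hence, Step 3 takes ${\cal O}(\sum_{e\in E}\tau(e))={\cal O}(m^{3/2})$ further time.

The total is ${\cal O}(m^{3/2}+|H|m+m\Delta^2)$. For $\Delta=0$, this is ${\cal O}(nm)$. For $\Delta=m^{1/3}$, we have $|H|\leq 2m^{2/3}$, and this is ${\cal O}(m^{5/3})$. We use the better of the two choices.
\end{proof}

\section{Hereditary clique-Helly graphs}\label{sec:hered}

In the hereditary case, the vertex $z$ of Theorem~\ref{thm:ds} can be taken in the triangle itself. No search is needed, and only the verification remains. The following criterion is a restatement of the characterization by forbidden subgraphs in~\cite{Pri93,WaZ90}. We include its short proof.

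\begin{lemma}\label{lem:hered}
A graph is hereditary clique-Helly if and only if every triangle can be written $\{a,b,c\}$ in such a way that $N[ab]\subseteq N[c]$.
\end{lemma}

\begin{proof}
The condition is inherited by induced subgraphs, and it implies $T^*\subseteq N[c]$. So, it is sufficient by Theorem~\ref{thm:ds}. If it fails for a triangle $T$, then for each $t\in T$ there is a vertex $x_t\notin N[t]$ that is adjacent to the two other vertices of $T$. Consider the subgraph induced by $T$ and these three vertices. In this subgraph, $T^*$ consists of all six vertices. Since $t$ and $x_t$ are nonadjacent for each $t\in T$, no closed neighbourhood contains $T^*$. Hence this subgraph is not clique-Helly.
\end{proof}

For each triangle $T$, fix an edge $e(T)$ of $T$ that minimizes $\tau$. Let $N[T]=\bigcap_{t\in T}N[t]$. We have $N[T]\subseteq N[e]$ for all three edges $e$ of $T$, and the condition of Lemma~\ref{lem:hered} says that equality holds for one of them. Therefore,
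\begin{equation}\label{eq:hered}
G \text{ is hereditary clique-Helly} \iff N[e(T)]=N[T] \text{ for every triangle } T.
\end{equation}
In other words, the edge $e(T)$ correctly predicts which vertices extend $T$ to a clique of size four. We test these predictions by checking that they are symmetric.

\begin{theorem}\label{thm:hered}
Hereditary clique-Helly graphs can be recognized in ${\cal O}(am)$ time on graphs of arboricity $a$, and so in ${\cal O}(m^{3/2})$ time.
\end{theorem}

\begin{proof}
For weightings $\alpha,\beta,\gamma,\delta$, define
\[ \Theta(\alpha,\beta,\gamma,\delta)=\sum_{(x,y,z)}\alpha(x)\,\beta(y)\,\gamma(z)\,\delta\big(N[e(\{x,y,z\})]\setminus\{x,y,z\}\big), \]
where the sum ranges over the ordered triples that form a triangle.

\smallskip
{\bf The algorithm.} We draw four independent random weightings. We accept if and only if $\Theta(\alpha,\beta,\gamma,\delta)=\Theta(\delta,\beta,\gamma,\alpha)$.

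\smallskip
{\bf Correctness.} Regard the weights as indeterminates. If $G$ is hereditary clique-Helly, then by~\eqref{eq:hered}, $\Theta$ is the sum of the monomials $\alpha(x)\beta(y)\gamma(z)\delta(w)$ over the ordered $4$-cliques $(x,y,z,w)$. This sum is invariant under exchanging $\alpha$ and $\delta$, and so we accept.

Otherwise, there are a triangle $T=\{x,y,z\}$ with $e(T)=xy$ and a vertex $w\in N[xy]\setminus N[z]$. In particular, $w\notin T$. The monomial $\alpha(x)\beta(y)\gamma(z)\delta(w)$ has coefficient $1$ in $\Theta(\alpha,\beta,\gamma,\delta)$. It could only appear in $\Theta(\delta,\beta,\gamma,\alpha)$ if $\{w,y,z\}$ were a triangle, which it is not. Thus, the two sides differ by a nonzero polynomial of degree four, and we reject with probability at least $1-n^{-c}$.

\smallskip
{\bf Complexity.} One pass over the triangles gives $\tau(e)$, $\alpha(N[e])$ and $\delta(N[e])$ for all edges $e$. In a second pass, each triangle contributes six terms to each side, and each term is computed in constant time.
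\end{proof}

\section{Helly graphs}\label{sec:helly}

A graph is \emph{dismantlable} if it can be reduced to one vertex by repeatedly deleting a vertex $u$ such that $N[u]\subseteq N[w]$, in the current graph, for some $w\neq u$. The link with the previous sections is the following.

\begin{theorem}[\cite{BaP91}]\label{thm:bp}
A connected graph is Helly if and only if it is dismantlable and clique-Helly.
\end{theorem}

On Helly graphs, a dismantling order can be read from one breadth-first search and the numbers $\tau(e)$. This gives the next result.

\begin{corollary}\label{cor:helly}
Helly graphs can be recognized in ${\cal O}(\min\{nm,m^{5/3}\})$ time.
\end{corollary}

\begin{proof}
Fix a vertex $z$, and let $B_k$ be the ball of center $z$ and radius $k$. For each vertex $u$ at distance $k\geq1$ from $z$, we test whether some $w\in N(u)\cap B_{k-1}$ satisfies $\tau(uw)=|N[u]\cap B_k|$. Since $N[w]\subseteq B_k$, this equality means that $N[u]\cap B_k\subseteq N[w]$. These tests take ${\cal O}(m^{3/2})$ time in total.

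If $G$ is Helly, they all succeed. Indeed, $B_{k-1}$ and the balls $N[x]$, for $x\in N[u]\cap B_k$, pairwise intersect, and any common vertex is a suitable $w$. Conversely, if they all succeed, then deleting the vertices by non-increasing distance to $z$ shows that $G$ is dismantlable. By Theorem~\ref{thm:bp}, it remains to apply Theorem~\ref{thm:main}.
\end{proof}

All the eccentricities of a Helly graph can be computed in ${\cal O}(m\sqrt n)$ time~\cite{DDG21}. Combined with Corollary~\ref{cor:helly}, this gives an ${\cal O}(m^{5/3})$-time algorithm that, on \emph{any} connected graph and with high probability, either outputs all the eccentricities or correctly reports that the graph is not Helly.

\section{Lower bounds}\label{sec:lb}

Our last section shows that the first two problems are at least as hard as detecting a triangle. The construction is elementary, and we include it to put the above running times in perspective.

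\begin{theorem}\label{thm:lb}
From a graph $F$ with $n$ vertices and $m$ edges, one can build in linear time a graph $G$ with $3n+3$ vertices and $6m+6n$ edges such that:
\begin{itemize}
\item if $F$ is triangle-free, then $G$ is hereditary clique-Helly;
\item otherwise, $G$ is not clique-Helly.
\end{itemize}
\end{theorem}

\begin{proof}
Take three copies $V_1,V_2,V_3$ of $V(F)$. For $i\neq j$, join $u_i\in V_i$ to $v_j\in V_j$ whenever $uv\in E(F)$. Add three pairwise nonadjacent vertices $x_1,x_2,x_3$, where $x_k$ is adjacent to all of $V_i$ for both $i\neq k$.

If $uvw$ is a triangle of $F$, then $T=\{u_1,v_2,w_3\}$ is a triangle of $G$, and $x_1,x_2,x_3\in T^*$. No closed neighbourhood contains these three vertices. By Theorem~\ref{thm:ds}, $G$ is not clique-Helly.

If $F$ is triangle-free, then so is $G[V_1\cup V_2\cup V_3]$. Every triangle of $G$ is then of the form $\{u_i,v_j,x_k\}$ with $\{i,j,k\}=\{1,2,3\}$, and $N[u_iv_j]=\{u_i,v_j,x_k\}\subseteq N[x_k]$. We conclude by Lemma~\ref{lem:hered}.
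\end{proof}

The Boolean matrix multiplication conjecture states that no combinatorial algorithm multiplies two $n\times n$ Boolean matrices in ${\cal O}(n^{3-\epsilon})$ time, for any $\epsilon>0$. It implies the same lower bound for triangle detection~\cite{VWW18}. Under this conjecture, Theorem~\ref{thm:lb} rules out combinatorial algorithms in ${\cal O}(n^{3-\epsilon})$ time, and therefore also in ${\cal O}(m^{3/2-\epsilon})$ time, for both recognition problems. Hence Theorem~\ref{thm:main} is essentially optimal as a function of $n$, and Theorem~\ref{thm:hered} is essentially optimal as a function of either $n$ or $m$. Whether clique-Helly graphs can be recognized in ${\cal O}(m^{3/2})$ time at every density remains open.

\end{document}
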